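\documentclass{amsart}
\usepackage{amssymb,amscd}
\newtheorem{theorem}{Theorem}
\newtheorem{mainprop}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\kk}{\mathbf k}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SP}{Sp}
\DeclareMathOperator{\len}{len}

\title[Curves of any genus on a singular toric variety]{Configuration spaces and the space of curves\\ of any genus on a singular toric variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the spaces of holomorphic and continuous maps from a compact Riemann surface to a projective toric variety, with no restriction on the genus or on the singularities. The spaces of based maps of class $D$ have the same homotopy groups below dimension $n(D)-c$, where $c$ is independent of $D$ and $n(D)$ is given by a formula in terms of the fan. For simplicial fans, $n(D)$ is at least half the smallest intersection number of $D$ with an invariant prime divisor. The same range holds for any base point, or for none, if one keeps only the holomorphic maps which meet the open orbit. For classes which are positive on all effective divisors, the range can be made arbitrarily large by taking all high multiples of $D$ exactly when $n(D)>0$.
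\end{abstract}

\maketitle

Let $\Sigma$ be a compact connected Riemann surface of genus $g$ with a base point $\infty$, and let $X$ be a complex projective variety. We write $\Hol_D(\Sigma,X)\subset\Map_D(\Sigma,X)$ for the spaces of holomorphic and continuous maps of class $D\in H_2X$, and add an asterisk for based maps. A ``comparison theorem'' says that these spaces have the same homotopy groups in a range which grows with $D$.

The first such theorem was proved by Segal \cite{Se} for $X=\C P^n$, in homotopy when $g=0$ and in homology for all $g$. Guest \cite{Gu1,Gu2} considered toric varieties, with $g=0$. For smooth $X$ he obtained the range $\min d_i$, where the $d_i$ are the intersection numbers of $D$ with the invariant prime divisors. This range was improved for many smooth toric varieties in \cite{MV,KY}. Other smooth targets are treated in \cite{BHM,DT,Be}, for example.

For singular $X$, Guest proved a comparison theorem when one new ray suffices to resolve the fan, and worked out some further examples. He had no formula in general, and he observed that the theorem can fail, both for certain varieties and for certain base points. In positive genus, Banerjee \cite{Ba} has studied the rational cohomology of the space of maps to a simplicial toric variety which are given by homogeneous coordinates. When $X$ is singular, not all holomorphic maps are of this kind; a line through the vertex of a quadric cone is an example. We shall give a formula which applies to every projective toric variety, every genus and every base point.

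First we fix some notation (see \cite{Fu}). Let $X$ be a projective toric variety of dimension $r\geq1$, with open orbit $T$, base point $\ast=1\in T$, lattice $N$ and fan $\Delta$. Let $v_1,\dots,v_u$ be the primitive generators of the rays, and $X_1,\dots,X_u$ the corresponding divisors. Let $P$ be the commutative monoid with a generator $[m]$ for each non-zero $m\in N$, and a relation $[m]+[m']=[m+m']$ whenever $m,m'$ lie in a common cone. Its group completion $A$ is finitely generated.

A \emph{configuration} is a finite sum $\xi=\sum m_iz_i$ of distinct points $z_i$ with non-zero labels $m_i\in N$. Points may collide if their labels lie in a common cone, and the labels are then added. For $D\in A$, let $Q_D$ be the space of configurations in $V=\Sigma-\infty$ with $\sum[m_i]=D$. If $J$ is the Jacobian of $\Sigma$, the Abel--Jacobi map based at $\infty$ gives $\alpha:Q_D\to J\otimes N$. Put $W_D=\alpha^{-1}(0)$. The following description is Guest's when $g=0$.

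\begin{mainprop}\label{P1}
We have $H_2X=\ker(A\to N)$. For $D\in H_2X$, the space $\Hol^*_D(\Sigma,X)$ is homeomorphic to $W_D$.
\end{mainprop}

These spaces are empty unless $D$ lies in the cone $\Gamma\subset A\otimes\R$ spanned by the $[v_i]$, and we assume this in the theorems below. Call a set $F\subset\{1,\dots,u\}$ \emph{facial} if, for each $\sigma\in\Delta$, the $v_i\in\sigma$ with $i\in F$ span a face of $\sigma$. Let $q_i$ be the least positive integer such that $q_iX_i$ is Cartier, with $q_i=\infty$ if there is none. Define
\[
n(D)=\min_{F,\,d}\ \max_{i\notin F}\ \frac{d_i}{2-1/q_i},
\]
where $F$ runs over the proper facial sets, and $d$ over the non-negative real solutions of $D=\sum d_i[v_i]$.

\begin{theorem}\label{T2}
There is a constant $c$, independent of $D$, such that the inclusion $\Hol^*_D(\Sigma,X)\to\Map^*_D(\Sigma,X)$ is an isomorphism on $\pi_j$ whenever $0\le j<n(D)-c$.
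\end{theorem}

If $\Delta$ is simplicial, every set is facial and $d_i=D\cdot X_i$, so
\[
n(D)=\min_i\frac{q_i}{2q_i-1}\,d_i\ \ge\ \tfrac12\min_i d_i .
\]
For smooth $X$ this is Guest's number $\min d_i$. Quotient singularities, however bad, cost less than a factor of two.

For other base points, Guest found in examples that the theorem survives if one passes to a suitable subspace. One choice of subspace works in general. Let $\Hol^\circ_D(\Sigma,X)$ consist of the maps whose image meets $T$.

\begin{theorem}\label{T3}
The conclusion of Theorem \ref{T2} holds for $\Hol^\circ_D(\Sigma,X)\to\Map_D(\Sigma,X)$. It also holds for the subspaces defined by $f(p)=x$, for any $p\in\Sigma$ and any $x\in X$, singular or not.
\end{theorem}

The facial sets cannot be omitted from the formula. A class $D$ lies in the interior of $\Gamma$ exactly when it is positive on every non-zero effective invariant Cartier divisor. For such classes we have a complete criterion.

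\begin{theorem}\label{T4}
Let $D\in H_2X$ lie in the interior of $\Gamma$. The connectivity of $\Hol^*_{kD}(\Sigma,X)\to\Map^*_{kD}(\Sigma,X)$ tends to infinity with $k$ if and only if $n(D)>0$.
\end{theorem}

As in \cite{Se,Gu2}, the proof of Theorem \ref{T2} consists of a stability theorem and an identification of the limit. The second part (\S5) follows the scanning method of \cite{Mc,Se}. The first needs a different argument, because $W_D$ has many singular components of different dimensions and $\alpha$ is far from being a fibration. We estimate the homology of the Koszul complex formed from all the stabilization maps at once (\S\S2--4), and then recover the individual maps by using the relations in $P$. The use of such complexes to prove stability comes from \cite{EVW,GKR}, and the stratification by multiple points is in the spirit of \cite{BHM}. Stability for spaces of divisors in a fixed linear system is also studied in \cite{To}.

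\begin{example}
For maps of degree $d$ to the quadric cone in $\C P^3$ we get $n(D)=d/3$. Thus the slope found in \cite{Gu1} for $g=0$ is valid in every genus. The cone $z_1z_2=z_3z_4$ in $\C P^4$ is not simplicial. Here $n(D)=d/4$.
\end{example}

\begin{example}
The fan of the tetrahedral complex \cite[Example 2.5]{Gu2} consists of the cones over the faces of a cube, and its Picard number is one. A pair of opposite vertices is facial, so $n(D)=0$ for all $D$, and the comparison theorem fails.
\end{example}

We have not determined the best possible range. For simplicial fans, no general bound can exceed $\min d_i$, as the case $\Sigma=X=S^2$ shows \cite{CCMM}. Our slope is therefore within a factor of two of the best universal one, but we have neither proved nor disproved that $\min d_i-c$ holds for all simplicial fans. The constant $c$ is also not explicit, because of a finiteness argument used for $\pi_1$.

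Throughout, a local system is a local system of vector spaces, of any dimension, over a field $\kk$. The constants $c_0,c_1,c_2$ depend only on $X$ and $g$.

\section{Configuration spaces and stabilization maps}

Let $m\in N$ be non-zero, let $\sigma$ be the smallest cone containing it, and let $B$ be a disc. Write $Q_m(B)$ for the set of configurations in $B$ whose labels lie in $\sigma$ and have sum $m$. Applying generators of the dual monoid of $\sigma$ to the labels embeds $Q_m(B)$ as a closed analytic subset of a product of symmetric products $\SP^k(B)$. A configuration $\sum m_iz_i$ has the neighbourhoods $\prod Q_{m_i}(B_i)$, where the $B_i$ are disjoint discs about the $z_i$. These charts make $Q_D$ a complex space.

An ample divisor with positive coefficients gives a homomorphism $A\to\Z$ which is positive on every $[m]$. So only finitely many lists of labels occur in $Q_D$. Note also that the path components of the space of configurations in any connected surface are indexed by $P$.

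\begin{proof}[Proof of Proposition \ref{P1}]
Let $U_\sigma\subset X$ be the affine open set of a cone $\sigma$, and $N_\sigma$ the lattice spanned by $\sigma\cap N$. The Borel construction $X_T=ET\times_TX$ is covered by the spaces $(U_\sigma)_T\simeq K(N_\sigma,2)$. The poset $\Delta$ has a least element, so the spectral sequence of this cover gives $H_2X_T=\operatorname{colim}N_\sigma=A$. Since $X$ is simply connected, the fibration $X\to X_T\to BT$ gives $H_2X=\ker(A\to N)$.

A based holomorphic map $f$ is the same as a rational map to $T$ with $f(\infty)=1$. By Abel's theorem, such maps correspond to the $N$-valued divisors $\xi=\sum m_iz_i$ on $V$ of degree zero with $\alpha(\xi)=0$. We have $f(z_i)\in U_\sigma$ if and only if $m_i\in\sigma$. A small disc about $z_i$ then represents $m_i$ in $H_2((U_\sigma)_T,ET)=N_\sigma$, so $f$ has class $\sum[m_i]$.

The divisor depends continuously on $f$, by Hurwitz's theorem applied to the monomials on $U_\sigma$. Conversely, if the configurations converge, the maps converge away from the limiting support. They converge near it by the maximum principle for the same monomials.
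\end{proof}

Let $H\subset N$ be the finite set of non-zero labels which are not the sum of two non-zero labels in a common cone. It contains the $v_i$ and generates $P$. Let $e_h$ be the basis vectors of $\Z^H$, and put $e_I=\sum_{h\in I}e_h$. For $a\in\N^H$, write $[a]=\sum a_h[h]$ and $|a|=\sum a_h$.

Put $b=2g+1$, and choose a meromorphic function $\phi$ on $\Sigma$ whose only pole is at $\infty$, of order $b$. Scale it so that its finite critical values have modulus less than $1/2$. We call $h\,\phi^*(t)$ the \emph{block} over $t\in\C$ with label $h$. Adding a block does not change $\alpha$.

Choose distinct unit complex numbers $\omega_h$, $h\in H$. We equip each configuration $\xi$ with \emph{radii} $R\in(1,\infty)^H$ such that its support misses the \emph{slits} $\phi^{-1}(\omega_h[R_h,\infty))$. This condition is open, and it is convex in $R$, so the radii do not change the homotopy type of $Q_D$ or $W_D$. We suppress them from the notation. The stabilization maps
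\[
x_h(\xi,R)=\bigl(\xi+h\,\phi^*(\omega_hR_h),\ R+e_h\bigr)
\]
commute strictly. They send $Q_D$ to $Q_{D+b[h]}$ and $W_D$ to $W_{D+b[h]}$.

Let $G\subset H$, and let $L$ be a local system on $W_D$. The spaces $W_{D-b[e_I]}$, $I\subset G$, form a commutative cube. Its total chain complex, with coefficients pulled back from $L$, is the \emph{Koszul complex} $K_G(D)$. In particular $K_{\{h\}}(D)$ computes the relative homology of $x_h$. For $f\notin G$ there is an exact sequence
\begin{equation}\label{les}
H_jK_G(D-b[f])\xrightarrow{\ x_f\ }H_jK_G(D)\longrightarrow H_jK_{G\cup\{f\}}(D).
\end{equation}

\begin{lemma}\label{nil}
Suppose that $a\in\N^H$, $a_h=0$, and $[h]$ is a summand of $[a]$ in $P$. Then $x^a=\prod x_f^{a_f}$ induces zero on the homology of $K_{\{h\}}$.
\end{lemma}

\begin{proof}
A relative cycle is carried by a family of configurations parametrized by a finite complex $C$, which over a subcomplex $C_0$ is obtained by applying $x_h$. After a homotopy, the block added over $C_0$ lies over a fixed point $s_0\in\omega_h\R_+$, beyond all the other points of those configurations.

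Up to homotopy, $x^a$ adds $\phi^*\zeta$, where $\zeta$ is a fixed configuration in the region $\{|t|>\rho\}-\omega_h\R_+$, and $\rho$ is beyond the whole family. By hypothesis we can deform $\zeta$ in this region to $\zeta'+hs$, with $s$ a separate point. Now move $s$ to a point $s_1\in\omega_h(\rho,\infty)$. At the end, the whole family factors through $x_h$.

Over $C_0$ we have traced a path from $s_0+s$ to $s_0+s_1$ in $\SP^2(B)$, where $B$ is a disc missing all the other points. As $\SP^2(B)$ is contractible, we may replace it by the path which first slides $s_0$ to $s_1$ and then brings $s$ to $s_0$. This path factors through $x_h$. So the relative cycle is trivial.
\end{proof}

\section{The singularities of the configuration space}

Call a label \emph{small} if it is one of the $v_i$, or has the form $\sum_{v_i\in\sigma}t_iv_i$ with $\sigma\in\Delta$ and $0\le t_i<1$. Every element of $H$ is small. Put $\ell(m)=1$ for $m\in H$. For other $m\ne0$, let $\ell(m)$ be the least $k\ge2$ such that $m$ is a sum of at most $k$ small labels in one cone. Then $\ell$ is subadditive on each cone.

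The next proof takes integer parts of real coefficients, a device also used in \cite{HHL}. We write $C_k$ for the space of $k$-element subsets of a surface.

\begin{lemma}\label{local}
$H^j_c(Q_m(\C);\kk)=0$ for $j\le\ell(m)$.
\end{lemma}

\begin{proof}
If $m\in H$, then $Q_m(\C)=\C$. In general, fixing a centre of mass gives $Q_m(\C)=\C\times Q^0_m$, where $Q_m^0$ is a cone. For $m\notin H$ this cone is connected and non-compact, which proves the vanishing for $j\le2$. It remains to show that if $H^j_c\neq0$, then $m$ is a sum of at most $j-1$ small labels in its cone $\sigma$.

Let $\hat Q$ be the space of tuples $(\xi_i)_{v_i\in\sigma}$ of finitely supported non-negative real measures on $\C$ such that $\sum\xi_iv_i\in Q_m(\C)$, with the weak topology. The map $\hat Q\to Q_m(\C)$ is proper with non-empty convex fibres. So it is an isomorphism on $H_c^*$.

Split each $\xi_i$ pointwise into integer and fractional parts. Stratify $\hat Q$ by the degrees $k_i$ of the integer parts, and by the number $k$ of points at which some fractional part is non-zero. The integer parts vary continuously on a stratum. So the stratum is the product of $\prod\SP^{k_i}(\C)=\C^{\sum k_i}$ with a fibre bundle over $C_k(\C)$. If it is non-empty, $m$ is a sum of $k+\sum k_i$ small labels.

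For $k>0$, the space $C_k(\C)$ is the product of $\C$ with a smooth affine variety of dimension $k-1$. Its compactly supported cohomology therefore vanishes in degrees $\le k$, for any local system. In all cases, $H^j_c$ of the stratum vanishes for $j\le k+\sum k_i$.
\end{proof}

Say that a constructible complex on a complex space has \emph{depth $\ge e$} if it lies in the part ${}^pD^{\ge e}$ of the perverse $t$-structure. This means that its local cohomology sheaves along each stratum $S$ of an adapted stratification vanish in degrees less than $e-\dim_\C S$. We use three standard facts (\cite[\S4]{BBD}, \cite[Chapter X]{KS}):
\begin{enumerate}
\item[(a)] local cohomology along a closed analytic subset preserves depth $\ge e$;
\item[(b)] restriction to the zero set of a holomorphic function lowers depth by at most one;
\item[(c)] a complex of depth $\ge e$ on a space of dimension $\le d$ has no cohomology sheaves in degrees less than $e-d$.
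\end{enumerate}

\begin{lemma}\label{depth}
On a chart $\prod Q_{m_i}(B_i)$, the constant sheaf has depth $\ge\sum\ell(m_i)$.
\end{lemma}

\begin{proof}
The stratum of configurations with labels $m'_1,\dots,m'_s$ has dimension $s$ and normal slice $\prod Q^0_{m'_i}$. The local cohomology of a cone at its vertex is its compactly supported cohomology. By Lemma \ref{local} this vanishes in degrees less than $\sum\ell(m_i')-s$. Finally, $\sum\ell(m_i')\ge\sum\ell(m_i)$ by subadditivity.
\end{proof}

Call a label \emph{heavy} if it is neither in $H$ nor a positive multiple of some $v_i$. Put
\[
\Pi=\Bigl\{\sum t_i[v_i]\ \Big|\ 0\le t_i\le 2-1/q_i\Bigr\},\qquad
\|a\|=\max\{\tfrac12|a|,\ a_{v_1},\dots,a_{v_u}\}.
\]
Then
\begin{equation}\label{weights}
[m]\in(\ell(m)-1)\Pi\quad\text{for heavy }m,\qquad [a]\in\|a\|\,\Pi\quad\text{for }a\in\N^H .
\end{equation}
Indeed, the coefficient of $v_i$ in any other small label is at most $\theta=1-1/q_i$, since it lies in $q_i^{-1}\Z$ when $q_i$ is finite. So its coefficient in a heavy $m$ is at most $\ell(m)-1+\theta\le(1+\theta)(\ell(m)-1)$. Its coefficient in $[a]$ is at most $(1-\theta)a_{v_i}+\theta|a|\le(1+\theta)\|a\|$.

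\section{Disjoint divisors in fixed linear systems}

In this section we deal with configurations which have no heavy labels. We begin with a topological lemma.

\begin{lemma}\label{pairs}
Let $M$ be the interior of a connected surface of finite type. Let $I_h$, $h\in H$, be disjoint non-empty finite unions of open boundary arcs. Given $h_1,\dots,h_k\in H$, let $E$ be the space of distinct points $(z_1,\dots,z_k)$ with $z_i\in M\cup I_{h_i}$. Let $\nu$ be the largest number of disjoint pairs $\{i,i'\}$ with $h_i\ne h_{i'}$. Then $H^j_c(E;L)=0$ for $j>k+\nu$ and every local system $L$.
\end{lemma}

\begin{proof}
We use induction on $k$. Let $\pi:E\to E'$ forget $z_k$. Each fibre is a connected non-compact surface with non-empty boundary, so $R\pi_!L$ is a single sheaf $\mathcal M$ in degree one.

We describe $\mathcal M$ near a point of $E'$. Choose small closed half-discs $B_i$ about those $z_i$ which lie on the boundary. The part of the fibre outside the $B_i$ contributes a constant sheaf $\mathcal K_0$ in degree one. If $h_i=h_k$, the part inside $B_i$ is $B_i-z_i$, which has no compactly supported cohomology wherever $z_i$ lies. If $h_i\ne h_k$, it is $(B_i\cap M)-z_i$. This has none when $z_i$ is on the boundary, and has cohomology only in degree one otherwise. So locally there is an exact sequence
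\[
0\to\mathcal K_0\to\mathcal M\to\bigoplus_{h_i\ne h_k}\mathcal K_i\to0,
\]
where $\mathcal K_i$ is the extension by zero of a constant sheaf on $\{z_i\in M\}$.

Let $\mathcal M'$ be the local system on the manifold with corners $E'$ which agrees with $\mathcal M$ on the interior. The local description shows that the natural map $\mathcal M\to\mathcal M'$ is injective. Its cokernel is a sum of local systems on the closed faces $\{z_i\in I_{h_i}\}$ with $h_i\ne h_k$.

Such a face fibres over $I_{h_i}$. The fibre is a space of the same type as $E$, with $k-2$ points and at most $\nu-1$ pairs. By induction, the cokernel has $H^j_c=0$ for $j>k+\nu-2$, and $\mathcal M'$ has $H^j_c=0$ for $j>k+\nu-1$. Hence $H^j_c(E';\mathcal M)=0$ for $j>k+\nu-1$.
\end{proof}

Fix $G\subset H$ and a finite set $Z\subset V$. For $a\in\N^G$, let $\hat Y_a$ be the space of tuples $(\eta_h)_{h\in G}$ of pairwise disjoint effective divisors on $V-Z$, of degrees $a_h$. Let $Y_a$ be the open subset on which $\eta_h$ is reduced for every $h\notin\{v_1,\dots,v_u\}$. There is an Abel--Jacobi map $\alpha:\hat Y_a\to J^G$. We add radii whose slits avoid $Z$ as well, and obtain commuting maps $x_h$ over $J^G$. For $\Omega\subset J^G$, consider the cube of spaces $Y_{a-be_I}\cap\alpha^{-1}\Omega$, $I\subset G$. We call it the cube over $\Omega$.

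\begin{proposition}\label{free}
Assume that $a_h\ge2b$ for all $h\in G$, and let $L$ be a local system on $\hat Y_a$. The total homology of the cube over any point $y\in J^G$ vanishes in degrees less than $\|a\|-(4g+b)|G|$.
\end{proposition}

\begin{proof}
\emph{Step 1: open sets.} All the divisors have degree at least $2g-1$, so $\alpha$ is a submersion at each vertex of the cube. By the Thom isomorphism, the homology over $y$ is the homology over the pair $(J^G,J^G-y)$, shifted by $2g|G|$. It therefore suffices to prove vanishing in degrees less than $\|a\|-(2g+b)|G|$ over every open set $\Omega$.

For large $\rho$, choose a map $\Sigma\to\Sigma$ which is the identity on $\{|\phi|\le\rho/2\}\supset Z$, sends $\{|\phi|<\rho\}$ homeomorphically to $V$, and collapses the rest to $\infty$. Composing with it changes $\alpha$ to a map $\alpha_\rho$, and $\alpha_\rho\to\alpha$ uniformly. We may take all radii larger than $\rho$, so that the $x_h$ preserve $\alpha_\rho$ too.

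Every cycle over $\Omega$ lies over an open set $\Omega_1\Subset\Omega$. If $\Omega_1\Subset\Omega_2\Subset\Omega$, then $\alpha^{-1}\Omega_1\subset\alpha_\rho^{-1}\Omega_2\subset\alpha^{-1}\Omega$ for large $\rho$. So we may replace $\alpha$ by $\alpha_\rho$. Points in $\{|\phi|>\rho\}$ can now move freely.

\emph{Step 2: single points.} Each slit consists of $b$ arcs. If we give each arc its own radius, $x_h$ becomes a composite of $b$ commuting maps, each of which adds one point. The mapping cone of a composite is filtered by the cones of its factors. So it suffices to prove vanishing in degrees less than $\|a\|-2g|G|$, for any $a$, for a cube whose edges each add one point. This reduction lowers $\|a\|$ by at most $b|G|$.

Remove thin closed strips about the slits, and let $M$ be the open annulus which remains in $\{|\phi|>\rho\}$. For each $h\in G$, take the strip in which a point is to be added. Restore an open rectangle $T_h$ at its inner end, together with the open arc $I_h$ along which $T_h$ meets $M$. Only $\eta_h$ is allowed to enter $I_h\cup T_h$. Let $Y\subset Y_a\cap\alpha_\rho^{-1}\Omega$ be the resulting manifold. Let $O_h\subset Y$ be the open set on which $\eta_h$ has a simple point in $T_h$ strictly further from $I_h$ than its other points in $T_h$.

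Our cube is equivalent to the cube of intersections of the $O_h$. Indeed, both contain the cube in which, at the vertex $I$, the part of $\eta_h$ in $I_h\cup T_h$ is the centre of $T_h$ for each $h\in I$. Isotopies of the annulus show that both inclusions are equivalences. By duality, the total homology in degree $j$ is
\[
H_j\bigl(Y,\textstyle\bigcup O_h;L\bigr)=H_c^{2|a|-j}\bigl(Y-\bigcup O_h;L\bigr).
\]

\emph{Step 3: three regions.} Stratify $Y-\bigcup O_h$ by the degrees $a^1,a^2,a^3$ of the parts of $\eta$ in $\bigcup T_h$, in $M\cup\bigcup I_h$, and in $\{|\phi|\le\rho\}$. Each stratum is a product of three factors. We bound the top degree of $H_c^*$ for each.

Along the first factor $L$ is constant, because it extends over the contractible space $\prod\SP^{a^1_h}(T_h)$. By duality, a label $h$ with $k=a_h^1$ contributes $H_*(\SP^k\C,\SP^{k-1}\C)$ if $h$ is some $v_i$, and $H_*(C_k\C,C_{k-1}\C)$ otherwise. The former is zero unless $k=0$. The latter vanishes in degrees less than $k/2$, by homological stability for configuration spaces \cite[Appendix]{Se}. So the top degree is at most $2|a^1|-\|a^1\|$.

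Stratify the second factor by the multiplicities of the points. Each piece is finitely covered by a space as in Lemma \ref{pairs}, with $k\le|a^2|$ and $\nu\le|a^2|-\|a^2\|$. A bound on the top degree for all local systems descends along a finite covering $\pi$, since $\pi_*\pi^*L\to L$ is onto and top cohomology is right exact. So the top degree is at most $2|a^2|-\|a^2\|$, for any local system.

The third factor is open in the compact space $\prod\SP^{a^3_h}\{|\phi|\le\rho\}$. Working over $\Omega$, extend a local system by zero to a sheaf $\mathcal E$ on this space. Pushing points off the boundary circle preserves the pattern of coincidences, so $\mathcal E$ is the derived direct image of its restriction to the interior. Identify the interior with the affine variety $\prod\SP^{a_h^3}(V)$, so that $\alpha_\rho$ becomes $\alpha$.

The inverse image of a ball is then a Stein manifold of dimension $|a^3|$. A weakly constructible sheaf on it has no cohomology above degree $|a^3|$ \cite[\S10.3]{KS}. Thus $R\alpha_{\rho!}\mathcal E=R\alpha_{\rho*}\mathcal E$ lies in degrees $\le|a^3|$. Since $\dim_\R\Omega=2g|G|$, the top degree for the third factor is at most $|a^3|+2g|G|\le2|a^3|-\|a^3\|+2g|G|$.

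Push forward along the three factors in this order. As $\|a\|\le\sum\|a^i\|$, each stratum has $H_c^*=0$ above degree $2|a|-\|a\|+2g|G|$, as required.
\end{proof}

\section{The stable range}

We treat two kinds of local system $L$ on $W_D$ together. Put $\kappa=1$ if $L$ extends to $Q_D$, and $\kappa=|H|$ for arbitrary $L$. The second case is needed only for $\pi_0$ and $\pi_1$.

\begin{proposition}\label{koszul}
There is a constant $c_0$ such that $H_jK_H(D)\ne0$ implies $D\in\kappa(j+c_0)\Pi$.
\end{proposition}

\begin{proof}
The \emph{type} of a configuration is the list $m_1,\dots,m_s$ of its heavy labels, together with the vector $a\in\N^H$ which counts its other points. Here a label $kv_i$ counts as $k$ copies of $v_i$.

Let $\len(m)$ be the largest number of non-zero summands into which $m$ splits in its cone. The function $\sum(\len(m_i)-1)$ drops whenever a heavy point splits, and is preserved by the $x_h$. Its sublevel sets are open, and the type is locally constant on its level sets. So the dual of $K_H(D)$ has a finite filtration whose quotients are indexed by the types in $W_D$. Each quotient is the total complex of the cube of local cohomology complexes along the strata of types $(m_1,\dots,m_s;a-be_I)$, with coefficients in $L^*$.

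Fix a type. If $\kappa=1$, let $G=\{h\mid a_h\ge2b\}$. Otherwise, let $G$ consist of one $h$ with $a_h$ maximal, or let $G$ be empty if this maximum is less than $2b$. Let $a_G$ be the restriction of $a$ to $G$. In either case $\|a\|\le\kappa\|a_G\|+2b|H|$. We shall show that each face of the cube in the directions $G$ has no total cohomology in degrees less than
\begin{equation}\label{bound}
\sum(\ell(m_i)-1)-rg+\|a_G\|-(4g+b)|H|.
\end{equation}
These faces filter the cube, and $D=\sum[m_i]+[a]$. So the proposition will follow from \eqref{weights}.

Write the configurations in the strata of such a face as $\xi+\sum_{h\in G}h\eta_h$. Here $\xi$ consists of the heavy points and $k$ others, counted with multiplicity. It ranges over a stratum $S$ of dimension $s+k$ in some $Q_E$. Let $U$ be a union of charts centred on $S$, and put
\[
\Xi=\Bigl\{(\xi,y)\in U\times J^G\ \Big|\ \alpha(\xi)+\sum y_h\otimes h=0\Bigr\}.
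\]
Let $\Xi_S$ be its closed subset with $\xi\in S$. By Lemma \ref{depth}, the constant sheaf on $U\times J^G$ has depth $\ge\sum\ell(m_i)+k+g|G|$. The space $\Xi$ is locally defined by $rg$ equations, and $\dim\Xi_S\le s+k+g|G|$. By facts (a)--(c) of \S2, the complex $\mathcal F=R\Gamma_{\Xi_S}\kk_\Xi$ lies in degrees at least $\sum(\ell(m_i)-1)-rg$.

For $I\subset G$, let $\pi:\mathcal Y_I\to\Xi$ have as its fibre over $(\xi,y)$ the space $Y_{a_G-be_I}\cap\alpha^{-1}(y)$ of \S3, with $Z$ the support of $\xi$. Apart from the radii, $\mathcal Y_I$ is open in a bundle of products of projective spaces. So $\pi$ is a topological submersion with oriented fibres. Addition is a local homeomorphism from $\mathcal Y_I$ to the corresponding space $W$, and it identifies $\pi^{-1}\Xi_S$ with our stratum. The complex to be estimated is therefore the total complex $\Phi(\mathcal F)$ of the cube
\[
I\longmapsto R\Hom_{\mathcal Y_I}(L,\pi^*\mathcal F).
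\]

For such a submersion, $\pi^*$ is a shift of $\pi^!$ \cite[\S3.3]{KS}, so the functor $\Phi$ preserves products. On a skyscraper sheaf at $(\xi,y)$, it is the complex of homomorphisms from the total chain complex of the cube of fibres to the stalk. The Godement resolution of $\mathcal F$ consists of products of skyscraper sheaves. Thus \eqref{bound} follows from Proposition \ref{free}, provided that the proposition applies to our coefficients.

If $L$ extends to $Q_D$, it extends to $\hat Y_{a_G}$, as required. In the other case we may assume $G=\{h\}$. Then $L$ is defined on $\hat Y_{a_G}\cap\alpha^{-1}(y)$, which is a projective space with one hyperplane removed for each point of $Z\cup\infty$. Any three of these hyperplanes are independent, since $a_h\ge2g+2$. By Zariski's theorem the fundamental group is free abelian on the meridians belonging to $Z$. It therefore injects into $H_1\hat Y_{a_G}=H_1(V-Z)$. So $L$ is a direct summand of the restriction of the induced local system on $\hat Y_{a_G}$, and this suffices.
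\end{proof}

Let $\Gamma_F$ be the cone spanned by the $[v_i]$ with $i\in F$. By definition, $n(D)\le t$ exactly when $D\in\Gamma_F+t\Pi$ for some proper facial $F$. The function $n$ on $\Gamma$ is the minimum of the values of finitely many linear programs. Hence it is homogeneous, Lipschitz, and linear on each cone of a finite rational subdivision. It vanishes on $\partial\Gamma$, because the indices of the $[v_i]$ in a face of $\Gamma$ form a facial set.

\begin{proposition}\label{stable}
There is a constant $c_1$ such that $H_jK_{\{h\}}(D)=0$ for all $h\in H$, all $D\in A$ lying in $\Gamma$, and all $j\le n(D)/\kappa-c_1$.
\end{proposition}

\begin{proof}
Fix a norm on $A\otimes\R$, and let $\Lambda=\{E\in\Gamma\mid n(E)\le\kappa(j+c_0)\}$. We claim that, for non-empty $G$, the group $H_jK_G(D)$ vanishes when the distance from $D$ to $\Lambda$ exceeds a constant independent of $j$. Since $n$ is Lipschitz, this proves the proposition.

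We use descending induction on $G$. Let $H'$ be the set of $h\in H$ such that $[h]$ is a summand in $P$ of some multiple of $[e_{H-G}]$.

Suppose first that $H'=H$, and choose $h\in G$. By Lemma \ref{nil}, a fixed power of $\prod_{f\notin G}x_f$ is zero on the homology of $K_{\{h\}}$. The complex $K_G$ has a finite filtration by shifts of complexes $K_{\{h\}}$, so a higher fixed power is zero on the homology of $K_G$. On the other hand, by \eqref{les} and induction, this power maps onto $H_jK_G(D)$ when $D$ is far enough from $\Lambda$. So this group is zero.

Suppose now that $H'\ne H$. For a cone $\sigma$, let $\tau$ be the smallest face containing $H'\cap\sigma$. The sum of the elements of $H'\cap\sigma$ is in the relative interior of $\tau$. So every label in $\tau$ is a summand of a multiple of it, and $H'\cap\sigma=H\cap\tau$. It follows that $F=\{i\mid v_i\in H'\}$ is proper and facial, and that $[f]\in\Gamma_F$ for all $f\notin G$.

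The space $W_{D-b[a]}$ is empty for all but finitely many $a\in\N^H$. If $H_jK_G(D)\neq0$, repeated use of \eqref{les} therefore gives an $a\in\N^{H-G}$ with $H_jK_H(D-b[a])\ne0$. By Proposition \ref{koszul}, $D\in\Gamma_F+\kappa(j+c_0)\Pi\subset\Lambda$. This case includes $G=H$, so it starts the induction.
\end{proof}

\section{The stabilized spaces}

Let $Q^\infty_D$ and $W_D^\infty$ be the homotopy colimits of the spaces $Q_{D+b[a]}$ and $W_{D+b[a]}$ over $a\in\N^H$. The space $Q_D^\infty$ is connected, as $A$ is the group completion of $P$.

\begin{proposition}\label{cover}
Up to weak equivalence, $W_D^\infty\to Q_D^\infty$ is a connected covering with group $\pi_1(J\otimes N)=\Z^{2gr}$.
\end{proposition}

\begin{proof}
Let $\tilde Q$ be the space of pairs $(\xi,w)$, where $w\in\C^g\otimes N$ lifts $\alpha(\xi)$. Then $W$ is the subspace $w=0$. In the limit $\tilde Q$ is connected, since $H$ generates $N$ and a point with any label can be moved round any loop in $V$.

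Consider a compact family in $\tilde Q$. Choose points $s_h\in\omega_h\R_+$ beyond it. Choose local sections $\beta_h$ of $\SP^bV\to J$ near $0$, with $\beta_h(0)=\phi^*(s_h)$. Write $w=\sum w_h\otimes h$, with $w_h$ depending linearly on $w$. Apply each $x_h$ a large number $k$ of times, and slide the new blocks to the points $s_h$. For sufficiently large $k$, the homotopy
\[
\Bigl(\xi+\sum_h kh\,\beta_h(-tw_h/k),\ (1-t)w\Bigr),\qquad 0\le t\le1,
\]
is defined and carries the family into $W$. Members of $W$ stay in $W$ throughout. So the relative homotopy groups vanish in the limit.
\end{proof}

In the rest of this section, a space of germs means the simplicial set of continuous families of germs. For a toric variety $U$, let $\mathcal H(U)$ be the space of germs at $0\in\C$ of holomorphic maps to $U$ which meet the open orbit.

\begin{lemma}\label{germs}
Evaluation $\mathcal H(X)\to X$ is a weak equivalence.
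\end{lemma}

\begin{proof}
The open cover by the $U_\sigma$ is closed under intersection, so it suffices to treat each $U_\sigma$. For a torus the assertion follows by rescaling. We may therefore assume that $\sigma$ spans $N\otimes\R$, and we must show that $\mathcal H(U_\sigma)$ is contractible.

Let $\mathcal O'$ be the multiplicative monoid of non-zero germs of functions. It is contractible, by the homotopies $(1-t+tz)f$ and $(1-t)zf+t$. The space $\mathcal H(U_\sigma)$ is the commutative monoid of homomorphisms from the dual monoid of $\sigma$ to $\mathcal O'$. It is connected, since translation and rescaling join any germ to a constant in the torus. It contains $f^m$ for all $m\in\sigma\cap N$ and $f\in\mathcal O'$, so its degreewise group completion is $N\otimes(\mathcal O')^{\rm gp}$.

A connected simplicial commutative monoid is weakly equivalent to its degreewise group completion \cite{Qu}. Applying this to both monoids gives the result.
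\end{proof}

\begin{proposition}\label{scan}
There is a weak equivalence $\coprod_{D\in A}Q_D^\infty\simeq\Map^*(\Sigma,X_T)$, compatible with the natural maps from $\Hol^*(\Sigma,X)$.
\end{proposition}

\begin{proof}
\emph{Step 1: sheaves.} Let $\mathcal Q(U)$ be the space of locally finite configurations in an open set $U\subset\Sigma$, with convergence on compact sets. A family of configurations is locally the divisor of a family of holomorphic maps to $X$, unique up to maps to $T$. So it determines a principal $T$-bundle with an equivariant map to $X$.

Let $\mathcal P(U)$ consist of the configurations together with an equivariant map from this bundle to $ET$. We have maps of sheaves
\[
\mathcal Q\longleftarrow\mathcal P\longrightarrow\Map(-,X_T).
\]
As $ET$ is contractible, any family in $\mathcal Q$ lifts to $\mathcal P$, relative to a lift given on a subcomplex of parameters and near a closed subset of $U$. The second map is a weak equivalence on stalks, by Lemma \ref{germs} and passage to Borel constructions. A holomorphic map to $X$ trivializes its bundle, so it has a canonical lift to $\mathcal P$. This gives the stated compatibility.

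\emph{Step 2: open surfaces.} Recall that a sheaf is \emph{flexible} if the restriction maps for compact pairs $C'\subset C$ are fibrations, and \emph{microflexible} if homotopies lift for a short time. We use two theorems of Gromov \cite[2.2.1, 2.2.2]{Gr}. A diffeomorphism-invariant microflexible sheaf is flexible along any subpolyhedron of positive codimension. A map of flexible sheaves which is a weak equivalence on stalks is a weak equivalence on sections.

To see that $\mathcal Q$ is microflexible, let $\xi^p$ be a compact family near $C$, with a homotopy $\xi^p_t$ near $C'$. Choose small distances $\epsilon_1<\dots<\epsilon_k$ and a partition of unity $\psi_i(p)$ with the following property: for $p\in\operatorname{supp}\psi_i$ and small $t$, the configuration $\xi_t^p$ has no point at distance $\epsilon_i$ from $C'$. Between the distances $\epsilon_i$ and $\epsilon_{i+1}$, use the homotopy at time $t\sum_{l>i}\psi_l(p)$. Use time $t$ inside $\epsilon_1$ and time $0$ outside $\epsilon_k$. This is the required lift.

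So $\mathcal Q$, and hence $\mathcal P$, is flexible along graphs. Put $U_0=\{|\phi|<1\}$, $U_1=\{|\phi|>1/2\}\ni\infty$, and $U_{01}=U_0\cap U_1$. The surfaces $U_0$ and $U_{01}$ can be compressed into arbitrarily small neighbourhoods of graphs. On each of them, both maps of Step 1 are therefore weak equivalences.

\emph{Step 3: the last disc.} Let an asterisk indicate configurations which avoid $\infty$, and consider the square
\[
\begin{CD}
\coprod Q_D@>>>\mathcal Q(U_0)\\
@VVV @VVV\\
\mathcal Q^*(U_1)@>>>\mathcal Q(U_{01}).
\end{CD}
\]
The $x_h$ act on the left column, over the right column. The space $\mathcal Q^*(U_1)$ is contractible, by magnification about $\infty$, and it remains so after stabilization. The corresponding square of mapping spaces is homotopy cartesian. By Step 2, it suffices to show that our square becomes homotopy cartesian after stabilization.

Cover the spaces on the right by the open sets of configurations which miss the circle $|\phi|=t$, for $1/2<t<1$. On a finite intersection, with outermost circle $t$, a configuration splits into an inner and an outer part. The space of outer parts is contractible, by pushing outwards. So over this intersection both rows have as homotopy fibre the stabilized space $\mathcal T_t$ of finite configurations in $\{t<|\phi|<\infty\}$. Passing between intersections adds a fixed configuration at the inner edge. If these maps are weak equivalences, then $\mathcal T_t$ is the homotopy fibre of each whole row \cite{Pu}, and we are done.

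These maps define an action of $P$ up to homotopy. Every element of $P$ is a summand of some $b[a]$, so it suffices to consider the map $y_h$ which adds a block with label $h$ over a point of $\omega_h\R_+$. Cover the source and target by the open sets of configurations which miss $\phi^{-1}(\omega\R_+)$, where $\omega$ is not one of the chosen directions. These covers are respected by $y_h$ and by stabilization.

On a finite intersection, the annulus is cut into sectors. Sliding the new block along the edges of the sectors gives a homotopy from $y_h$ to $x_h$. This homotopy commutes with $x_h$ up to a loop which interchanges two blocks with label $h$. As in Lemma \ref{nil}, this loop contracts in the symmetric square of a disc. So $y_h$ is homotopic to $x_h$ on the telescope of $x_h$, and is a weak equivalence there. It remains one after taking the telescopes of the other stabilization maps, with which it commutes strictly.
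\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $n(D)$ be large. Then $D$ is interior to $\Gamma$, so $D=\sum t_h[h]$ with all $t_h>0$. Follow the ray through $(t_h)$ by an increasing lattice path in $\N^H$. This path is cofinal. Its classes $D+b[a]$ stay within a bounded distance of $[1,\infty)D$, so on them $n$ is at least $n(D)$ minus a constant.

Apply Proposition \ref{stable} to each step of the path. The case of arbitrary coefficients, in degrees $0$ and $1$, shows that $W_D\to W_D^\infty$ is bijective on $\pi_0$ and surjective on $\pi_1$. By Proposition \ref{cover}, every local system on $W_D^\infty$ is a summand of one which extends to $Q_D^\infty$. So the case $\kappa=1$ applies to all these systems.

We next identify $W_D^\infty$. The fibration $X\to X_T\to BT$ and Proposition \ref{scan} show that $\Map^*_D(\Sigma,X)$, like $W_D^\infty$, is equivalent to a connected covering of $Q_D^\infty$ with group $\Z^{2gr}$. The map $W_D\to Q_D^\infty$ lifts to both coverings. As $\pi_1W_D\to\pi_1W_D^\infty$ is onto, we have $\pi_1W_D^\infty\subset\pi_1\Map_D^*(\Sigma,X)$. A surjection $\Z^{2gr}\to\Z^{2gr}$ is an isomorphism, so the coverings agree. We have proved, for some constant $c_2$:
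\begin{quote}
$(*)$ If $n(D)\ge c_2$, the inclusion $\Hol^*_D(\Sigma,X)\to\Map^*_D(\Sigma,X)$ is $1$-connected, and its relative homology vanishes in degrees $\le n(D)-c_2$ for every local system on the target.
\end{quote}

It remains to show that the inclusion is injective on $\pi_1$ for large $n(D)$. The theorem then follows from the universal coefficient and Hurewicz theorems, applied to the universal covers.

Suppose that injectivity fails for classes $D_k$ with $n(D_k)\to\infty$. After passing to a subsequence, all $D_k$ lie in one rational cone $\Gamma'$ on which $n$ is linear, and $n(D_1)$ is as large as we wish. The elements of $A$ in $\Gamma'$ form a finitely generated monoid. By Dickson's lemma we may also assume that $E_k=D_k-D_1$ lies in $\Gamma'$ and in $bA$.

Since $n(E_k)\to\infty$, the distance from $E_k$ to $\partial\Gamma$ tends to infinity. So $E_k=b[a]$ has real solutions $a$ all of whose coordinates tend to infinity. The integer solutions form a translate of a fixed full lattice in the space of real ones. Hence there are integer solutions $a^k$ with the same property.

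On the segment from $D_1$ to $D_k$ we have $n\ge n(D_1)$. Following it by a lattice path, we see as before that $x^{a^k}:\pi_1W_{D_1}\to\pi_1W_{D_k}$ is onto. Now $\pi_1W_{D_1}$ is finitely generated, as $W_{D_1}$ is an algebraic variety. The group $\pi_1W^\infty_{D_1}=\pi_1\Map_{D_1}^*(\Sigma,X)$ is polycyclic, since it lies in an exact sequence between $\pi_3X$ and $(\pi_2X)^{2g}$. It is therefore finitely presented.

It follows that the kernel of $\pi_1W_{D_1}\to\pi_1W_{D_1}^\infty$ is normally generated by finitely many elements. So it is killed by $x^{a^k}$ for large $k$. For such $k$ the map $\pi_1W_{D_k}\to\pi_1W_{D_k}^\infty$ is injective, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
In the based case, let $O$ be the orbit of $x$ and $\tau$ its cone. We may replace the condition $f(p)=x$ by $f(p)\in O$. Since $T\to O$ has a section, this multiplies both spaces by $O$. In the unbased case, omit all reference to $p$ below.

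Let $S\subset\Sigma-p$ be a non-empty finite set, and choose $\infty$ in $S$. Impose the further conditions $f(S)\subset T$ and $f(\infty)=\ast$. The corresponding configurations avoid $S$, and have a label at $p$ in the relative interior of $\tau$. If $\tau=0$, this just says that they avoid $p$ too. Scale $\phi$ so that $|\phi|<1/2$ at $p$ and on $S-\infty$. We claim that $(*)$ holds for these spaces with a constant independent of $S$, and that Theorem \ref{T2} holds for each $S$. Three changes in the proofs are needed.

(1) At $p$, the chart $Q_m(\C)$ is replaced by its closed subcone on which the label at $0$ is interior to $\tau$. In the proof of Lemma \ref{local}, this condition depends only on which integer and fractional parts are non-zero at $0$. Subdivide the strata accordingly. Then $\C^{k_i}$ is replaced, for $k_i>0$, by $\C^{k_i-1}$ or $\C^*\times\C^{k_i-1}$. Also $C_k(\C)$ is replaced by $C_k(\C^*)$ or $C_{k-1}(\C^*)$. So $H^j_c=0$ for $j<\ell(m)-2u-2$, and Lemma \ref{depth} holds with a loss of $2u+2$.

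In Proposition \ref{koszul}, include the label $m$ at $p$ in the type and in $\xi$, add $\len(m)$ to the filtering function, and include the new marked points in $Z$. Since $[m]\in\ell(m)\Pi$, only the constant changes.

(2) In Proposition \ref{scan}, choose the graph in $U_0$ to pass through $p$ and $S-\infty$. Restriction to the stalks at these points is then a fibration. So we need only Lemma \ref{germs} for germs with $f(0)\in O$. After splitting off a torus as in that lemma, these are the germs through the fixed point. They form an ideal in the connected monoid $\mathcal H(U_\tau)$. Multiplication by any element of the ideal is a homotopy inverse to its inclusion, so the ideal is contractible.

(3) The space $Q_D^\infty$ is still connected, since after stabilization any two labels at $p$ can be increased to a common one. The mapping spaces are still connected with polycyclic fundamental group, since the same is true of the homotopy fibres of $T\to X$ and $O\to X$.

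This proves the claim. Dropping the condition $f(\infty)=\ast$ multiplies both spaces by $T$. Call the results $\Hol_S\subset\Map_S$. As $\Sigma$ is uncountable, there is an infinite set $S_0\subset\Sigma-p$ such that one constant $c$ serves for all $S=\{s\}$ with $s\in S_0$.

Take homotopy colimits over the non-empty finite subsets of $S_0$. The spaces $\Hol_{\{s\}}$ form an open cover of the space of holomorphic maps under consideration, so on that side we recover this space. On the continuous side we recover the whole mapping space. Indeed, the homotopy fibre over any map is the join of infinitely many homotopy fibres of $T\to X$, which is contractible.

For large $n(D)$, the maps $\Hol_S\to\Map_S$ are all $1$-connected, and they are $2$-connected when $|S|=1$. So the map of homotopy colimits is $2$-connected. By $(*)$, its relative homology with any local coefficients vanishes up to degree $n(D)$ minus a constant. The Hurewicz theorem completes the proof.
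\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
If $n(D)>0$, apply Theorem \ref{T2} and the equality $n(kD)=kn(D)$. If $n(D)=0$, then $D\in\Gamma_F$ for a proper facial set $F$. As $D$ is also interior to $\Gamma$, all sufficiently divisible $k$ give equalities
\[
kD=b\sum_{i\in F}k_i[v_i]=b\sum_{i=1}^uk_i'[v_i]
\]
in $A$, with integers $k_i\ge0$ and $k_i'>0$. Each expression is realized in $W_{kD}$ by a sum of blocks.

Consider the configurations all of whose labels lie in cones of $\Delta$ spanned by vectors $v_i$ with $i\in F$. This condition is preserved when points split. Since $F$ is facial, it is also preserved when they collide. So it defines an open and closed subset of $W_{kD}$, which contains the first sum of blocks but not the second. Thus $\Hol^*_{kD}(\Sigma,X)$ is disconnected, whereas $\Map^*_{kD}(\Sigma,X)$ is connected.
\end{proof}

\begin{thebibliography}{CCMM}

\bibitem[Ba]{Ba} O. Banerjee, \emph{Moduli of curves on toric varieties and their stable cohomology}, arXiv:2210.05826.

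\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[Be]{Be} D. Beraldo, \emph{Stability for holomorphic spheres in rationally connected varieties}, arXiv:2612.51002.

\bibitem[BHM]{BHM} C. P. Boyer, J. C. Hurtubise and R. J. Milgram, \emph{Stability theorems for spaces of rational curves}, Internat. J. Math. 12 (2001), 223--262.

\bibitem[CCMM]{CCMM} F. R. Cohen, R. L. Cohen, B. M. Mann and R. J. Milgram, \emph{The topology of rational functions and divisors of surfaces}, Acta Math. 166 (1991), 163--221.

\bibitem[DT]{DT} R. Das and P. Tosteson, \emph{Homology of spaces of curves on blowups}, arXiv:2405.12968.

\bibitem[EVW]{EVW} J. S. Ellenberg, A. Venkatesh and C. Westerland, \emph{Homological stability for Hurwitz spaces and the Cohen--Lenstra conjecture over function fields}, Ann. of Math. 183 (2016), 729--786.

\bibitem[Fu]{Fu} W. Fulton, \emph{Introduction to toric varieties}, Princeton Univ. Press, 1993.

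\bibitem[GKR]{GKR} S. Galatius, A. Kupers and O. Randal-Williams, \emph{$E_2$-cells and mapping class groups}, Publ. Math. IH\'ES 130 (2019), 1--61.

\bibitem[Gr]{Gr} M. Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem[Gu1]{Gu1} M. A. Guest, \emph{Configuration spaces and the space of rational curves on a toric variety}, Bull. Amer. Math. Soc. 31 (1994), 191--196.

\bibitem[Gu2]{Gu2} M. A. Guest, \emph{The topology of the space of rational curves on a toric variety}, Acta Math. 174 (1995), 119--145.

\bibitem[HHL]{HHL} A. Hanlon, J. Hicks and O. Lazarev, \emph{Resolutions of toric subvarieties by line bundles and applications}, Forum Math. Pi 12 (2024).

\bibitem[KS]{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[KY]{KY} A. Kozlowski and K. Yamaguchi, \emph{The homotopy type of spaces of rational curves on a toric variety}, Topology Appl. 249 (2018), 19--42.

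\bibitem[Mc]{Mc} D. McDuff, \emph{Configuration spaces of positive and negative particles}, Topology 14 (1975), 91--107.

\bibitem[MV]{MV} J. Mostovoy and E. Munguia-Villanueva, \emph{Spaces of morphisms from a projective space to a toric variety}, arXiv:1210.2795.

\bibitem[Pu]{Pu} V. Puppe, \emph{A remark on ``homotopy fibrations''}, Manuscripta Math. 12 (1974), 113--120.

\bibitem[Qu]{Qu} D. Quillen, \emph{On the group completion of a simplicial monoid}, appendix to E. M. Friedlander and B. Mazur, Mem. Amer. Math. Soc. 529 (1994).

\bibitem[Se]{Se} G. B. Segal, \emph{The topology of spaces of rational functions}, Acta Math. 143 (1979), 39--72.

\bibitem[To]{To} P. Tosteson, \emph{Stable homology of strata of abelian differentials}, arXiv:2603.24563.

\end{thebibliography}

\end{document}
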